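\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Big images via a trace identity]{Big images of two-dimensional pseudorepresentations via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

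\begin{abstract}
Conti, Lang and Medvedovsky proved that, for odd $p$ and under mild hypotheses, the image of a two-dimensional pseudorepresentation over a local pro-$p$ domain contains a congruence subgroup of $\SL_2$ over its adjoint trace ring. We give a short, self-contained proof. One identity of linear algebra shows that the derived Pink-Lie algebra is a module over the adjoint trace ring, and the same identity yields the part of Pink's theory that is needed. There is no division into cases according to the residual image. Two hypotheses of the original theorem, $p$-finiteness and octahedral goodness, turn out to be unnecessary. We also determine exactly when the conclusion holds in the absence of residual regularity.
\end{abstract}

\maketitle

A compact group of $2\times 2$ matrices over a local pro-$p$ domain tends to be as large as its traces allow. For Galois representations this principle goes back to Serre, Ribet and Momose. Conti, Lang and Medvedovsky \cite{CLM} made it a theorem of pure algebra and identified the ring that measures the image: the one generated by the traces of the adjoint representation. Their proof reaches this ring by way of two auxiliary rings, and they raise the problem of finding a more direct argument \cite[\S1.3]{CLM}.

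This note gives one. It rests on the formula
\begin{equation}\label{key}
\Big(\frac{(\tr g)^2}{\det g}-1\Big)[x,y]=[gxg^{-1},y]+[x,gyg^{-1}]+g^{-1}[x,y]g,
\end{equation}
valid for $2\times2$ matrices with $g$ invertible and $x,y$ of trace zero. If an additive group $L$ of trace-zero matrices is stable under conjugation by a group $G$, then \eqref{key} says that $[L,L]$ is stable under multiplication by the adjoint traces of $G$. Applied to Pink's Lie algebra, this observation takes the place of both Bella\"iche's structure theory and the study of conjugate self-twists in \cite{CLM}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The question}\label{question}
Fix an odd prime $p$, a profinite group $\Pi$, and a local pro-$p$ domain $A$ with maximal ideal $\m$, residue field $\F$ and fraction field $K$. Let $(t,d)\colon\Pi\to A$ be a continuous two-dimensional pseudorepresentation, for instance the trace and determinant of a continuous representation $\Pi\to\GL_2(A)$. It is carried by a semisimple representation $\rho\colon\Pi\to\GL_2(\Kbar)$, and its reduction modulo $\m$ by a semisimple representation $\rhobar$. We ask how large the group $G=\rho(\Pi)$ is.

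There are three evident obstructions. Following \cite{CLM}, we call $(t,d)$ \emph{a priori small} if $\rho$ is reducible, or $\eta t=t$ for a nontrivial character $\eta\colon\Pi\to\{\pm1\}$, or $\rho$ is scalar on $\ker\rhobar$. At the other extreme, $(t,d)$ is \emph{$B$-full}, for a subring $B$ of $K$, if $\rho$ can be conjugated so that
\[
\Gamma_B(\bb):=\ker\big(\SL_2(B)\to\SL_2(B/\bb)\big)\ \subseteq\ G\ \subseteq\ \GL_2(K)
\]
for some nonzero ideal $\bb$ of $B$.

The natural candidate for $B$ is the \emph{adjoint trace ring} $A_0$, the smallest closed subring of $A$ containing $t(g)^2/d(g)$ for all $g\in\Pi$. Let $\E$ be its residue field and $K_0$ its fraction field. One calls $\rhobar$ \emph{regular} if the ratio of the eigenvalues of some $\rhobar(g_0)$ lies in $\E\setminus\{\pm1\}$.

\subsection{History}

\subsubsection{Modular forms}
Serre \cite{Ser} proved that the $p$-adic image of a non-CM elliptic curve is open. Momose \cite{Mom} and Ribet \cite{Rib} treated elliptic modular forms, and Nekov\'a\v r \cite{Nek} Hilbert modular forms. There the image contains an open subgroup of the norm-one group of a quaternion algebra, and fullness holds at the primes where this algebra splits.

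\subsubsection{$p$-adic families}
After early results of Boston \cite[Appendix]{MW} and Fischman \cite{Fis}, Hida \cite{Hid} used Pink's Lie algebras to prove fullness of ordinary families over the Iwasawa algebra. Lang \cite{Lan} obtained fullness over the ring fixed by conjugate self-twists, and Conti, Iovita and Tilouine \cite{CIT} proved a Lie-theoretic analogue in finite slope. Each of these results has hypotheses on $\rhobar$.

\subsubsection{Abstract representations}
Pink attached Lie algebras to pro-$p$ subgroups of $\SL_2(A)$ in \cite{Pin93}. In \cite{Pin98} he described the compact Zariski-dense subgroups of semisimple groups over local fields. Bella\"iche \cite{Bel} extended the theory of \cite{Pin93} to pseudorepresentations, described the Lie algebra for each type of residual image, and deduced fullness over a ring built from that Lie algebra. Conti, Lang and Medvedovsky \cite{CLM} enlarge Bella\"iche's ring, compare the result with the ring fixed by conjugate self-twists, and compare that ring with $A_0$. Their argument uses universal deformation rings and Dickson's classification. We know of no other proof of their theorem. When the residual image is full, B\"ockle and Arias-de-Reyna \cite{BA} have results for more general groups.

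\subsection{Main theorem}

\begin{theoremA}[Fullness; see Theorem \ref{main}]\label{thmA}
If $(t,d)$ is not a priori small and $\rhobar$ is regular, then $(t,d)$ is $A_0$-full.
\end{theoremA}

This contains the main theorem of \cite{CLM} (Theorem B there, and Theorem 10.1 for pseudorepresentations). That theorem assumes in addition that $\Pi$ satisfies Mazur's $p$-finiteness condition, and that $\rhobar$ is ``good'' if its projective image is $S_4$. We need neither assumption, and no ring below has to be noetherian.

Let $L_2$ be the derived Pink-Lie algebra of $G$, defined in \S\ref{pinklie}. The proof has three steps.
\begin{enumerate}
\item Every element of $L_2$ is the trace-zero part of an element of $G$ of determinant $1$ (Theorem \ref{pink}).
\item By \eqref{key}, $L_2$ is an $A_0$-module (Proposition \ref{module}).
\item Conjugation by a regular element has three distinct eigenvalues on trace-zero matrices, all in $A_0$. Projecting $L_2$ to the eigenspaces gives $c\,\mathfrak{sl}_2(A_0)\subseteq L_2$ in a suitable basis, with $c\neq0$ (\S\ref{regfull}).
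\end{enumerate}

Step (1) is due to Pink \cite{Pin93}, and to Bella\"iche \cite{Bel} for generalized matrix algebras. We prove it in full, following Pink's successive approximation. The use of a regular element in step (3) comes from \cite{Hid,Lan,Bel} and \cite[\S6.3]{CLM}. What is new is step (2). Its nearest precursor is \cite[\S6.1]{CLM}, where conjugation by diagonal elements of finite order makes $L_2$ a module over the Witt vectors of $\E$. The identity behind \eqref{key} is classical vector algebra, and the idea that alternating expressions absorb traces is familiar from the work of Razmyslov and Zubrilin on polynomial identities; see \cite{KR}.

Regularity enters only in step (3), so the same proof describes the general case.

\begin{theoremA}[See Theorem \ref{general}]\label{thmB}
Suppose that $(t,d)$ is not a priori small. Then $\pm G$ contains the norm-one group of an $A_0$-order in a quaternion algebra $D$ over $K_0$. Moreover $(t,d)$ is $A_0$-full if and only if $D$ is split, if and only if $G$ contains a nontrivial unipotent element.
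\end{theoremA}

When $A$ is the ring of integers of a local field, this is in substance a case of \cite{Pin98}. In higher Krull dimension it gives a quaternionic form of fullness, a topic set aside in \cite[Remark 12.3]{CLM}.

\subsection{Structure of the paper}
Section \ref{background} develops the background, including step (1). Section \ref{fullness} carries out steps (2) and (3) and completes the proof of Theorem \ref{thmA}. Section \ref{beyond} proves Theorem \ref{thmB} and may be skipped by readers who want only the main theorem. The appendix matches our definitions with those of \cite{CLM}. Apart from textbook algebra, the only result quoted is the existence and uniqueness of the semisimple representation carrying a pseudorepresentation, stated in \S\ref{pseudo}.

\subsection{Notation}
The ring $A$ is an inverse limit of finite local rings, so every open ideal contains a power of $\m$. The closed subring $A_0$ is of the same kind, with maximal ideal $\m_0=\m\cap A_0$. In particular it contains $1/2$ and satisfies Hensel's lemma. For $u\in1+\m$, we write $\sqrt u$ for the unique square root of $u$ in $1+\m$. It is given by the binomial series, whose coefficients lie in $\Z_p$. It is continuous and multiplicative in $u$, and lies in $1+\m_0$ if $u$ does.

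Scalars are identified with scalar matrices, and $V=\mathfrak{sl}_2(\Kbar)$. For $g\in M_2(\Kbar)$ we put $\tau(g)=\frac12\tr g$ and $\Theta(g)=g-\tau(g)\in V$.

\section{Pink-Lie theory}\label{background}

In this section we place $G$ inside a compact ring, define its Lie algebras, and prove the half of Pink's theorem that produces group elements from them.

\subsection{Pseudorepresentations and regularity}\label{pseudo}
A two-dimensional \emph{pseudorepresentation} of $\Pi$ over a commutative ring $B$ consists of a character $d\colon\Pi\to B^\times$ and a function $t\colon\Pi\to B$ with
\[
t(1)=2,\qquad t(gh)=t(hg),\qquad t(gh)+d(h)t(gh^{-1})=t(g)t(h).
\]
Over an algebraically closed field, every pseudorepresentation is the trace and determinant of a semisimple representation, unique up to conjugation \cite[Theorem 2.12]{Che}. This defines $\rho$ and $\rhobar$. The algebra spanned over $\overline\F$ by $\rhobar(\Pi)$ is conjugate to that of the scalar, diagonal or all matrices, so its trace form is nondegenerate. Hence
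\begin{equation}\label{kernel}
\ker\rhobar=\{g\in\Pi: t(gh)\equiv t(h)\bmod\m\ \text{ for all }h\in\Pi\},
\end{equation}
which is a closed subgroup.

\begin{lemma}\label{hensel}
If the eigenvalue ratio of $\rhobar(g_0)$ lies in $\E\setminus\{\pm1\}$, then the eigenvalue ratio $r$ of $\rho(g_0)$ lies in $A_0$, and $r\not\equiv\pm1\bmod\m_0$.
\end{lemma}

\begin{proof}
The polynomial $X^2-\big(t(g_0)^2/d(g_0)-2\big)X+1\in A_0[X]$ has roots $r$ and $r^{-1}$. The roots of its reduction are the residual ratio and its inverse, which are distinct elements of $\E\setminus\{\pm1\}$. Apply Hensel's lemma.
\end{proof}

\subsection{A compact ring containing the image}
From here until the appendix, we assume that $(t,d)$ is not a priori small. A reader interested only in continuous representations $\Pi\to\GL_2(A)$ may take $R=M_2(A)$ in the next lemma.

\begin{lemma}\label{ring}
There is an $A$-subalgebra $R$ of $M_2(\Kbar)$ containing $G$, identified as an $A$-module with a closed submodule of $A^4$, such that $\tr(R)\subseteq A$ and such that multiplication, $\tr\colon R\to A$ and $\rho\colon\Pi\to R$ are continuous.
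\end{lemma}

\begin{proof}
As $\rho$ is irreducible, Burnside's theorem gives $g_1=1,g_2,g_3,g_4\in\Pi$ whose images form a basis of $M_2(\Kbar)$. The map $x\mapsto\big(\tr(x\rho(g_i))\big)_i$ identifies $M_2(\Kbar)$ with $\Kbar^4$. Let $\Lambda$ correspond to $A^4$, with the product topology. Then $\rho$ maps $\Pi$ continuously into $\Lambda$, and the trace is the first coordinate. Let $AG$ be the $A$-span of $G$, and let $R$ be its closure in $\Lambda$.

Put $\delta=\det\big(t(g_ig_j)\big)\in A\setminus\{0\}$. By Cramer's rule $\delta\Lambda\subseteq AG$. So $(x,y)\mapsto\delta^2xy$ is an $A$-bilinear, hence continuous, map $\Lambda\times\Lambda\to\Lambda$. It sends $AG\times AG$, and therefore $R\times R$, into the compact set $\delta^2R$. Multiplication by $\delta^2$ is a continuous bijection $R\to\delta^2R$, hence a homeomorphism. Thus $R$ is closed under multiplication, and multiplication is continuous.
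\end{proof}

All closures of sets of matrices are taken in $R$. Closed additive subgroups of $R$ are $\Z_p$-modules, so in them we may divide by $2$. Conjugating $\rho$ simply conjugates $R$ and all the objects defined below.

\subsection{The trace identity}
For $x\in V$, the square $x^2=-\det x$ is a scalar. Polarizing gives $xy+yx=2\tau(xy)$ for $x,y\in V$. The symmetric form $\tau(xy)$ on $V$ is nondegenerate. For $x,y,z\in V$ and scalars $a,b$, it follows by expanding that
\begin{gather}
\det(a+x)=a^2-x^2,\label{det}\\
(a+x)(b+y)=\big(ab+\tau(xy)\big)+\big(bx+ay+\tfrac12[x,y]\big),\label{product}\\
[x,[y,z]]=4\tau(xy)z-4\tau(xz)y.\label{double}
\end{gather}
The two summands on the right of \eqref{product} are the values of $\tau$ and $\Theta$ on the product.

\begin{lemma}\label{identity}
Let $T$ be a linear endomorphism of $V$, with trace $\Tr T$ and with adjoint $T^*$ for the form $\tau(xy)$. Then for all $x,y\in V$,
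\[
(\Tr T)\,[x,y]=[Tx,y]+[x,Ty]+T^*[x,y].
\]
\end{lemma}

\begin{proof}
The trilinear form $\omega(x,y,z)=\tau([x,y]z)$ is alternating, and $\dim V=3$. Therefore
\[
(\Tr T)\,\omega(x,y,z)=\omega(Tx,y,z)+\omega(x,Ty,z)+\omega(x,y,Tz).
\]
This says that the two sides of the claimed identity have the same pairing with every $z\in V$.
\end{proof}

Conjugation by $g\in\GL_2(\Kbar)$ acts on $V$ with eigenvalues $r,1,r^{-1}$, where $r$ is the eigenvalue ratio of $g$. Its trace is thus $(\tr g)^2/\det g-1$, and its adjoint is conjugation by $g^{-1}$. So \eqref{key} is a special case of the lemma.

\subsection{Pink-Lie algebras}\label{pinklie}
On $\ker\rhobar$ we have $t\equiv2$ and $d\equiv1$ modulo $\m$. Set
\[
\Gamma=\big\{\rho(g)/\sqrt{d(g)}\ :\ g\in\ker\rhobar\big\}.
\]
This is a compact group of matrices of determinant $1$ in $R$, normalized by $G$. Since $t(g)/\big(2\sqrt{d(g)}\big)=\sqrt{t(g)^2/4d(g)}$, we have
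\begin{equation}\label{tauGamma}
\tau(\Gamma)\subseteq1+\m_0.
\end{equation}
Scalars cancel in commutators and $G$ is compact, so the closed commutator subgroup $\Gamma'$ of $\Gamma$ is contained in $G$.

Let $L_1$ be the closed additive group generated by $\Theta(\Gamma)$, and $L_{n+1}$ the closed additive group generated by the brackets $[x,y]$ with $x\in L_1$ and $y\in L_n$. Each $L_n$ is stable under conjugation by $G$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $L_{n+1}\subseteq L_n$ and $[L_m,L_n]\subseteq L_{m+n}$ for all $m,n\ge1$.
\item[(b)] $\tau(xy)\in\m_0$ for all $x,y\in L_1$.
\item[(c)] Every neighborhood of $0$ in $R$ contains $L_n$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g,h\in\Gamma$, formula \eqref{product} gives
\[
[\Theta(g),\Theta(h)]=\Theta(gh)-\Theta(hg),\qquad
\tau\big(\Theta(g)\Theta(h)\big)=\tau(gh)-\tau(g)\tau(h).
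\]
The first equation shows that $L_2\subseteq L_1$, and (a) follows by induction and the Jacobi identity. The second, with \eqref{tauGamma}, gives (b). By (b) and \eqref{double}, $L_3\subseteq\overline{\m L_1}$. Bracketing repeatedly with $L_1$ gives $L_{n+2}\subseteq\overline{\m L_n}$. Hence $L_{2n+1}\subseteq\overline{\m^nR}$, which proves (c).
\end{proof}

\subsection{Pink's theorem}
For $n\geq1$ define
\[
H_n=\{g\in\SL_2(\Kbar):\ \tau(g)\in1+\m,\ \ \Theta(g)\in L_n\}.
\]
By \eqref{det} and Lemma \ref{basic}(b), $H_n=\{\sqrt{1+x^2}+x: x\in L_n\}$. So the $H_n$ are compact subsets of $R$, they shrink to $1$ by Lemma \ref{basic}(c), and $\Gamma\subseteq H_1$.

\begin{theorem}[cf.\ {\cite[Theorem 2.7]{Pin93}, \cite[Theorem 4.7.3]{Bel}}]\label{pink}
We have $H_2\subseteq\Gamma'$. In particular $H_2\subseteq G$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{scalar}
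(\tau(k)-1)L_n\subseteq L_{n+1}\qquad\text{for }k\in H_1\text{ and }n\ge2.
\end{equation}
Put $w=\Theta(k)$ and $Tz=[w,[w,z]]=4w^2z-4\tau(wz)w$. The operator $T$ is self-adjoint, has trace $8w^2$, and maps each $L_m$ into $L_{m+2}$. By Lemmas \ref{identity} and \ref{basic}(a), $8w^2[x,y]\in L_{n+2}$ for $x\in L_1$ and $y\in L_{n-1}$. Hence $w^2L_n\subseteq L_{n+1}$. Since $\tau(k)-1=\sqrt{1+w^2}-1$ is a power series in $w^2$ over $\Z_p$ without constant term, \eqref{scalar} follows.

Now let $n\ge2$ and $g,h\in H_n$. By \eqref{product}, \eqref{scalar} and Lemma \ref{basic},
\[
\tau(gh)\in1+\m,\qquad\Theta(gh)\equiv\Theta(g)+\Theta(h)\pmod{L_{n+1}}.
\]
Also $g^{-1}=\tau(g)-\Theta(g)$. So $H_n$ is a group, and $\Theta$ induces a continuous homomorphism $\theta_n\colon H_n\to L_n/L_{n+1}$ with kernel $H_{n+1}$.

Put $X_1=\Gamma$, and $X_n=\Gamma'\cap H_n$ for $n\ge2$. We claim that $\Theta(X_n)$ and $L_{n+1}$ together generate $L_n$ topologically. This is clear for $n=1$. If it holds for $n$, then $L_{n+1}$ is topologically generated by $L_{n+2}$ and the elements
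\[
z=[\Theta(g),\Theta(h)]=gh-hg,\qquad g\in\Gamma,\ h\in X_n.
\]
With $k=g^{-1}h^{-1}\in\Gamma$ we have $ghg^{-1}h^{-1}=1+zk$. So by \eqref{product} and \eqref{scalar},
\[
\Theta(ghg^{-1}h^{-1})=\tau(k)z+\tfrac12[z,\Theta(k)]\equiv z\pmod{L_{n+2}}.
\]
Thus this commutator lies in $X_{n+1}$, and the claim holds for $n+1$.

For $n\ge2$, the subgroup $\theta_n(X_n)$ of $L_n/L_{n+1}$ is compact and, by the claim, dense. It is therefore everything, and $H_n\subseteq\Gamma'H_{n+1}$. Hence $H_2\subseteq\Gamma'H_n$ for all $n\geq 2$. As the $H_n$ shrink to $1$ and $\Gamma'$ is closed, $H_2\subseteq\Gamma'$.
\end{proof}

\section{Fullness for $A_0$}\label{fullness}

By Theorem \ref{pink}, it remains to show that $L_2$ is large. The first two subsections use no hypothesis on $\rhobar$.

\subsection{$L_2$ is an $A_0$-module}

\begin{proposition}\label{module}
We have $A_0L_2\subseteq L_2$.
\end{proposition}

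\begin{proof}
The set of $a\in A$ with $aL_2\subseteq L_2$ is a closed subring of $A$. For $g\in G$ and $x,y\in L_1$, each term on the right of \eqref{key} lies in $L_2$. So this subring contains $(\tr g)^2/\det g$ for every $g\in G$, and hence contains $A_0$.
\end{proof}

\subsection{$L_2$ spans $\mathfrak{sl}_2$}

\begin{lemma}\label{span}
The $\Kbar$-span of $L_2$ is $V$.
\end{lemma}

\begin{proof}
We recall why $V$ is irreducible under conjugation by $G$. Suppose that it is not. Passing to an orthogonal complement if necessary, we find a stable line: $\rho(g)x\rho(g)^{-1}=\eta(g)x$ for some nonzero $x\in V$ and some character $\eta$. If $x$ is singular, its kernel is a $G$-stable line. If $\eta$ is trivial, any eigenspace of $x$ is a $G$-stable line. In the remaining case, taking determinants and traces in $x^{-1}\rho(g)x=\eta(g)\rho(g)$ gives $\eta^2=1$ and $\eta t=t$. In every case $(t,d)$ is a priori small, a contradiction.

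Since $\rho$ is not scalar on $\ker\rhobar$, we have $L_1\ne0$. So $L_1$ spans $V$, and $L_2$ spans $[V,V]=V$.
\end{proof}

\subsection{Regularity implies $A_0$-fullness}\label{regfull}
Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{nilpotents}
Suppose that $L_2$ contains nonzero $\Kbar$-multiples of both $e$ and $f$. Then, after conjugating $\rho$ by a diagonal matrix, there is a nonzero $c\in\m_0$ such that
$\Gamma_{A_0}(cA_0)\subseteq G\subseteq\GL_2(K)$.
\end{lemma}

\begin{proof}
After a diagonal conjugation, $L_2$ contains $e$ and $cf$ for some $c\ne0$. By Lemma \ref{basic}, $c=2\tau(e\cdot cf)$ lies in $\m_0$, and $c[e,f]$ lies in $L_2$. Proposition \ref{module} now gives $c\,\mathfrak{sl}_2(A_0)\subseteq L_2$. Every $g\in\Gamma_{A_0}(cA_0)$ has $\tau(g)\in1+\m$ and $\Theta(g)\in c\,\mathfrak{sl}_2(A_0)$. So $g\in H_2$, and $g\in G$ by Theorem \ref{pink}.

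Finally, $R$ contains the $K$-basis $1,e,cf,c[e,f]$ of $M_2(K)$, and $\tr(R)\subseteq A$. Hence $\tr(gx)\in K$ for all $g\in G$ and $x\in M_2(K)$. This means that $G\subseteq\GL_2(K)$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $(t,d)$ is not a priori small, and that some $g\in G$ has eigenvalue ratio $r\in K_0\setminus\{\pm1\}$. Then $(t,d)$ is $A_0$-full. Such a $g$ exists whenever $\rhobar$ is regular.
\end{theorem}

\begin{proof}
Conjugate $\rho$ so that $g$ is diagonal. Conjugation by $g$ is an operator on $V$ with eigenvectors $e,[e,f],f$ and distinct eigenvalues $r,1,r^{-1}\in K_0$. The projections onto its eigenlines are polynomials in this operator with coefficients in $K_0$, so they preserve the $K_0$-span $K_0L_2$. By Lemma \ref{span}, none of them vanishes on $L_2$. Thus $K_0L_2$ contains nonzero multiples of $e$ and of $f$. By Proposition \ref{module} we may clear denominators, so the same is true of $L_2$, and Lemma \ref{nilpotents} applies. The last assertion is Lemma \ref{hensel}.
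\end{proof}

This proves Theorem \ref{thmA}.

\section{Fullness without regularity}\label{beyond}

Some hypothesis is needed in Theorem \ref{main}, since the norm-one group of the quaternion division algebra over $\Q_p$ has no nontrivial unipotent element. In this section we show that a division algebra is the only obstruction. The algebra in question is analogous to the invariant quaternion algebra of a Kleinian group \cite[Chapter 3]{MR}. By an \emph{$A_0$-order} in a $K_0$-algebra we mean an $A_0$-subalgebra that spans it over $K_0$ and lies in a finitely generated $A_0$-module.

\begin{theorem}\label{general}
Suppose that $(t,d)$ is not a priori small. Then $\cO=A_0\oplus L_2$ is an $A_0$-order in a quaternion algebra $D\subseteq M_2(\Kbar)$ over $K_0$, and every element of $\cO$ of determinant $1$ lies in $\pm G$. The following are equivalent:
\begin{enumerate}
\item $(t,d)$ is $A_0$-full;
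\item $G$ contains a nontrivial unipotent element;
\item $D$ is split;
\item some element of $G$ has eigenvalue ratio in $K_0\setminus\{\pm1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{product}, Lemma \ref{basic} and Proposition \ref{module}, $\cO$ is an $A_0$-algebra. Choose a basis $x_1,x_2,x_3$ of $V$ inside $L_2$, and put $\Delta=\det\big(\tau(x_ix_j)\big)\in A_0\setminus\{0\}$. Lemma \ref{basic}(b) and Cramer's rule give $\Delta L_2\subseteq\sum_iA_0x_i$. So $D=K_0\cO$ has $K_0$-basis $1,x_1,x_2,x_3$, and $D\otimes_{K_0}\Kbar=M_2(\Kbar)$. Thus $D$ is a quaternion algebra with reduced norm $\det$, and $\cO$ is an order in it. If $g\in\cO$ has determinant $1$, then $\tau(g)^2=1+\Theta(g)^2\in1+\m$. So $g$ or $-g$ lies in $H_2\subseteq G$.

The implication (1)$\Rightarrow$(2) is clear, and (4)$\Rightarrow$(1) is Theorem \ref{main}.

(2)$\Rightarrow$(3). Let $u=1+v\in G$ with $v\ne0$ and $v^2=0$. By Lemma \ref{span} there is an $x\in L_2$ with $\tau(vx)\neq0$. Then
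\[
uxu^{-1}+u^{-1}xu-2x=-2vxv=-4\tau(vx)v
\]
is a nonzero nilpotent element of $L_2\subseteq D$. So $D$ is not a division algebra.

(3)$\Rightarrow$(4). By the Skolem--Noether theorem we may conjugate $\rho$ so that $D=M_2(K_0)$. Then $e,f\in K_0L_2$, so Lemma \ref{nilpotents} applies. It gives an element of $G$ with eigenvalues $(1+c)^{\pm1}$, where $0\neq c\in\m_0$. Their ratio $(1+c)^2$ is not $\pm1$.
\end{proof}

In particular, if $(t,d)$ is not a priori small and is $B$-full for any ring $B$ at all, then it is $A_0$-full.

\begin{remark}
The optimality of $A_0$ \cite[Theorem A]{CLM} can also be seen directly. Suppose that $\Gamma_B(\bb)\subseteq G$, and let $b,c\in\bb$. The matrices $\left(\begin{smallmatrix}1&b\\ \pm c&1\pm bc\end{smallmatrix}\right)$, which appear in \cite[Proposition 3.3]{CLM}, lie in $G$ and have traces $2\pm bc$. So $A_0$ contains $(2+bc)^2-(2-bc)^2=8bc$. Hence $B\cap A_0$ contains the nonzero $B$-ideal $\bb^2$.
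\end{remark}

\appendix
\section{Comparison of definitions}

We check that Theorem \ref{thmA} implies \cite[Theorem 10.1]{CLM} with the definitions exactly as given there.

Assume that $\rhobar$ is regular, take $g_0$ and $r$ as in Lemma \ref{hensel}, and diagonalize $\rho(g_0)$. Its eigenvalues $\mu=t(g_0)/(1+r)$ and $\lambda=r\mu$ lie in $A$. They are units because $\lambda\mu=d(g_0)$, so $\lambda-\mu=(r-1)\mu$ is a unit too. Therefore $AG$ contains the diagonal idempotent $(\rho(g_0)-\mu)/(\lambda-\mu)$ and its complement. Since $\tr(AG)\subseteq A$, all elements of $G$ have their diagonal entries in $A$.

\subsection{A priori smallness}
In \cite[Definition 2.3]{CLM}, $(t,d)$ is a priori small if $t$ is a sum of two $A^\times$-valued characters, or $(t,d)$ equals its twist by a nontrivial character, or the constant-determinant twist of $(t,d)$ has kernel $\ker\rhobar$. The constant-determinant twist is the twist by $d_1^{-1/2}$, where $d_1$ is the component of $d$ in $1+\m$.

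Each of our three conditions in \S\ref{question} implies the corresponding one of these. If $\rho$ is reducible, it is diagonal in the basis above, so its two characters are $A^\times$-valued. The second case is immediate. If $\rho$ is scalar on $\ker\rhobar$, then $\Gamma=1$. The constant-determinant twist of $\rho$ is then trivial on $\ker\rhobar$, and the kernel of its pseudorepresentation is no larger by \eqref{kernel}. So the hypotheses of \cite{CLM} imply ours. The same holds for the description of a priori smallness in \cite[\S1.1]{CLM} as the failure of strong absolute irreducibility, because in each of our three cases $\rho$ is reducible on a subgroup of finite index.

\subsection{Fullness}
In \cite[Definition 3.1]{CLM}, fullness is tested, up to conjugation in $\GL_2(K)$, on a representation whose image spans a faithful generalized matrix algebra embedded in $M_2(K)$. The representation produced by Theorem \ref{main} from $g=\rho(g_0)$ is of this kind. Indeed $\rho(g_0)$ is still diagonal, so $AG=\left(\begin{smallmatrix}A&B\\C&A\end{smallmatrix}\right)$ for nonzero $A$-submodules $B,C$ of $K$ with $BC\subseteq A$.

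Any other representation $\Pi\to\GL_2(K)$ with trace $t$ and determinant $d$, such as a given one with values in $\GL_2(A)$, is conjugate to this absolutely irreducible one over $\Kbar$. It is then conjugate to it over $K$, because the intertwiners are the solutions of a linear system over $K$ and every nonzero intertwiner is invertible. So our conclusion implies that of \cite{CLM}, for representations and for pseudorepresentations.

\end{document}
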